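\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Bottom of spectra and invariant means]{Bottom of spectra and invariant means \\ for coverings of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballmann and Polymerakis which relates the amenability of a Riemannian covering of orbifolds to the bottom of the spectrum of Schr\"odinger operators.
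The invariant mean is read off directly from a minimizing sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Since the work of Brooks \cite{Br1,Br2}, the bottom of the spectrum has been known to detect the amenability of Riemannian coverings.
Ballmann and Polymerakis \cite[Theorem A]{BP2} established this relation for orbifolds, with no assumptions on their geometry or topology.
The purpose of this note is a short proof of their theorem in its full generality.

Our orbifolds are second countable and have no boundary, and functions are real valued.
Let $S=\Delta+V$ be a Schr\"odinger operator with smooth potential on a Riemannian orbifold $O$, where $\Delta$ is the non-negative Laplacian.
With $\la\cdot,\cdot\ra$ and $\|\cdot\|$ referring to $L^2(O)$, put
\begin{align}\label{form}
	Q_S(f) = \la f,Sf\ra = \int_O (|\nabla f|^2+Vf^2),
	\qquad
	\lambda_0(S,O) = \inf \frac{Q_S(f)}{\|f\|^2},
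\end{align}
where $f$ runs through the non-zero functions in $C^\infty_c(O)$.
If $S$ is bounded from below, that is, if $\lambda_0(S,O)$ is finite, then $\lambda_0(S,O)$ is the minimum of the spectrum of the Friedrichs extension $\bar S$.
We write $\lambda_{\ess}(S,O)\le\infty$ for the infimum of the essential spectrum of $\bar S$; compare with Remark \ref{persson}.

Throughout, $p\colon O_1\to O_0$ is a Riemannian covering of orbifolds with connected base, $S_0=\Delta+V_0$ is a Schr\"odinger operator on $O_0$ which is bounded from below, and $S_1=\Delta+V_1$ is its lift to $O_1$.
The metric may be incomplete, $V_0$ may be unbounded in both directions, and $O_1$ may be disconnected.
The covering is \emph{amenable} if the action of $\pi_1^{\orb}(O_0)$ on a regular fiber admits an invariant mean; see Section \ref{susame}.
Amenable or not, it satisfies
\begin{align}\label{monot}
	\lambda_0(S_1,O_1) \ge \lambda_0(S_0,O_0).
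\end{align}

\begin{theo}[Ballmann and Polymerakis]\label{amen}
In this setting, the following hold:
\begin{enumerate}
\item\label{tame}
amenability of $p$ implies equality in \eqref{monot};
\item\label{name}
equality in \eqref{monot} implies amenability of $p$, provided that $\lambda_0(S_0,O_0)<\lambda_{\ess}(S_0,O_0)$.
\end{enumerate}
\end{theo}

For connected manifolds, the first assertion is due to Ballmann, Matthiesen, and Polymerakis \cite{BMP1}.
They obtained the second under additional assumptions, notably a lower Ricci bound \cite{BMP2}, which Polymerakis then removed \cite{Po1}.
The simplest proof of the second assertion known to us is the one in \cite[Section 5.2]{BP1}, which \cite{BP2} carries over to orbifolds; see also the variant in \cite{Po2}.
It exhausts the base by compact domains, doubles them, and treats the resulting closed bases by Cheeger's inequality and Buser's regularization of isoperimetric sets.
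This requires volume comparison and, as does the known proof of the first assertion, a theory of cut loci and Dirichlet domains.

We need none of these tools.
The first assertion will follow from one identity for inner products.
For the second, take a normalized minimizing sequence $(f_n)$ on $O_1$.
The spectral gap forces the fiber sums of $f_n^2$ to subconverge to $\vf^2$, where $\vf$ is the positive ground state of $O_0$.
Hence the functions $f_n^2/(\vf\circ p)^2$ are, asymptotically, probability densities on the fibers.
Their gradients tend to zero, so that the Poincar\'e inequality on small balls makes them asymptotically invariant.
Any cluster point is an invariant mean.

Several ingredients come from earlier work.
The pushdown is taken from \cite[Section 4]{BMP1} and \cite[Section 7]{BP2}, and the division by a positive eigenfunction from \cite{Br2}.
The convergence of minimizing sequences to the ground state is in \cite[Section 3]{Po1}.
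It is applied to pushdowns in the last step of the proof in \cite[Section 10]{BP2}, whereas here it is the first step.
We include proofs of all of these.
Closest to our method is Sunada's comparison, over a closed manifold, of small eigenvalues of twisted Laplacians with almost invariant vectors \cite{Su}; see also \cite{KOS}.
Roblin and Tapie \cite{RT} work with a Neumann spectral gap, which they assume for a special fundamental domain.
For critical exponents, Coulon, Dougall, Schapira, and Tapie \cite{CDST} obtain almost invariant vectors from a limit process which is controlled by a gap at infinity.
The point of the present note is that, once the fiber sums converge, a purely local Poincar\'e inequality suffices over any base.

\subsection{Structure of the paper}
Section \ref{secpre} fixes notation and states the standard facts which we use.
We prove \eqref{monot} in Section \ref{secmon} and Theorem \ref{amen}.\ref{tame} in Section \ref{secsta}.
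Sections \ref{seccri} and \ref{secgro} contain the proof of Theorem \ref{amen}.\ref{name}.

\section{Preliminaries on orbifolds and coverings}
\label{secpre}

For the basic notions, see \cite[Chapter 13]{Th} and \cite[Chapter III.G]{BH}.
A \emph{chart} of a Riemannian orbifold $O$ is a projection $\pi\colon\hat U\to U=G\backslash\hat U$ onto an open subset of $O$, where $G$ is a finite group of isometries of a connected Riemannian manifold $\hat U$.
The points of $\hat U$ with non-trivial stabilizer form a closed null set, and the images of the other points are called \emph{regular}.
The regular points of $O$ form a Riemannian manifold $\mathcal R$, and integrals over $O$ are integrals over $\mathcal R$.
Green's formula for compactly supported functions follows in charts, by a partition of unity.

\subsection{Local analysis}
\label{susloc}
We use two textbook facts; see \cite{GT,Ta}.
The first combines elliptic regularity with the strong maximum principle:
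on a connected Riemannian manifold, a non-negative $L^2_{\loc}$ solution of $\Delta u+cu=0$ in the sense of distributions, with $c$ smooth, is smooth and is either positive or identically zero.

The second is the $L^1$ Poincar\'e inequality on a Euclidean ball.
For a non-empty, relatively compact, open $B\subseteq O$, let $w_B=|B|^{-1}\int_Bw$ denote the average of a function $w$.
Call $B$ a \emph{Poincar\'e set} if there is a constant $C_B$ with
\begin{align}\label{poin}
	\int_B|w-w_B| \le C_B\int_B|\nabla w|
	\quad\text{for all $w\in C^\infty(O)$.}
\end{align}
Isometries preserve this property, and the Poincar\'e sets cover $O$.
Indeed, in a chart, a small geodesic ball $\hat B$ about a point $u$ satisfies \eqref{poin}, since its metric is uniformly equivalent to that of a Euclidean ball.
Its image is $B=G_u\backslash\hat B$, and lifting $w$ from $B$ to $\hat B$ multiplies both sides of \eqref{poin} by $|G_u|$.

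\subsection{Sums over fibers}
\label{sussum}
Let $q\colon O'\to O$ be a Riemannian covering.
This means that $O$ is covered by charts $\pi\colon\hat U\to U=G\backslash\hat U$ for which $q^{-1}(U)$ is a disjoint union of charts $\pi_j\colon\hat U\to U_j=G_j\backslash\hat U$ with $G_j\subseteq G$ and $q\circ\pi_j=\pi$.
In particular, $q^{-1}(\mathcal R)$ has full measure in $O'$, and $q^{-1}(\mathcal R)\to\mathcal R$ is a Riemannian covering of manifolds.
For a measurable function $f$ on $O'$ which is non-negative or has compact support, set
\begin{align*}
	q_*f(x) = \sum_{q(z)=x}f(z), \qquad x\in\mathcal R.
\end{align*}
If $f,h\ge0$, or if the right hand side converges absolutely, then
\begin{align}\label{adj}
	\int_O (q_*f)\,h = \int_{O'} f\,(h\circ q).
\end{align}

\begin{lem}\label{sum}
Extension by continuity turns $q_*$ into a surjective map $C^\infty_c(O')\to C^\infty_c(O)$.
If $S'$ is the lift of a Schr\"odinger operator $S$ on $O$, then $q_*S'=Sq_*$.
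\end{lem}

\begin{proof}
Let $f\in C^\infty_c(O')$.
In a chart as above, we have
\begin{align*}
	(q_*f)\circ\pi = \sum_j\frac1{|G_j|}\sum_{g\in G}f\circ\pi_j\circ g
\end{align*}
over $\mathcal R$.
Since $\supp f$ is compact, the sum is locally finite, and so it defines a smooth $G$-invariant function on all of $\hat U$.
Hence $q_*f$ extends smoothly, with support in $q(\supp f)$.
The formula also gives $q_*S'=Sq_*$.

Given $h\in C^\infty_c(O)$, choose $\chi\ge0$ in $C^\infty_c(O')$ with $\supp h\subseteq q(\{\chi>0\})$.
By the formula, $q_*\chi>0$ on $\supp h$, and $q_*$ maps $\chi\cdot(h/q_*\chi)\circ q$ to $h$.
\end{proof}

\subsection{Amenable coverings}
\label{susame}
Let $\tilde p\colon\tilde O\to O_0$ be the universal covering and $\Gamma=\pi_1^{\orb}(O_0)$ its group of deck transformations.
The orbifold $\tilde O$ is connected.
The countable group $\Gamma$ acts properly discontinuously and isometrically on it, and simply transitively on the fibers over regular points.
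Each component $O'$ of $O_1$ is a quotient $p'\colon\tilde O\to O'=\Gamma'\backslash\tilde O$ by a subgroup $\Gamma'\subseteq\Gamma$, where $p\circ p'=\tilde p$.

Let $X$ be the disjoint union of the coset spaces $\Gamma'\backslash\Gamma$, one for each component, with the right action of $\Gamma$.
For $y=\Gamma'\gamma\in X$, set $p_y=p'\circ\gamma$.
This is a Riemannian covering of a component of $O_1$ by $\tilde O$, and
\begin{align}\label{equi}
	p\circ p_y=\tilde p, \qquad p_{y\gamma}=p_y\circ\gamma
	\qquad\text{for all $y\in X$ and $\gamma\in\Gamma$.}
\end{align}
If $x\in\tilde O$ lies over a regular point of $O_0$, then simple transitivity gives a bijection
\begin{align}\label{bij}
	X\to p^{-1}(\tilde p(x)), \qquad y\mapsto p_y(x).
\end{align}
The covering $p$ is \emph{amenable} if there is an \emph{invariant mean} on $\ell^\infty(X)$, that is, a positive, $\Gamma$-invariant linear functional $\mu$ with $\mu(1)=1$.
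We quote one implication of the F\o{}lner criterion.

\begin{thm}[F\o{}lner \cite{Fo}, Rosenblatt \cite{Ro}]\label{folner}
If a right action of a countable group $\Gamma$ on a set $X$ has an invariant mean, then there are finite non-empty sets $F_n\subseteq X$ with $|F_n\gamma\cap F_n|/|F_n|\to1$ for each $\gamma\in\Gamma$.
\end{thm}

\section{Pushdown and monotonicity of $\lambda_0$}
\label{secmon}

From now on, we abbreviate $Q_i=Q_{S_i}$ and $\lambda=\lambda_0(S_0,O_0)$.
The \emph{pushdown} of $f\in C^\infty_c(O_1)$ is the function $g=(p_*(f^2))^{1/2}$ on $O_0$.
By \eqref{adj}, we have $\|g\|=\|f\|$.

\begin{lem}\label{push}
The functions $g_\ve=(g^2+\ve^2)^{1/2}-\ve$, $\ve>0$, belong to $C^\infty_c(O_0)$.
As $\ve\to0$, they converge to $g$ in $L^2(O_0)$, and $\limsup Q_0(g_\ve)\le Q_1(f)$.
\end{lem}

\begin{proof}
By Lemma \ref{sum}, $g^2$ and hence $g_\ve$ are in $C^\infty_c(O_0)$.
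Moreover, $g_\ve$ vanishes where $g$ does, and $|g-g_\ve|\le\ve$.
Thus $g_\ve\to g$ in $L^2(O_0)$ and $\int V_0g_\ve^2\to\int V_0g^2=\int V_1f^2$.
At regular points, the Cauchy--Schwarz inequality gives
\begin{align*}
	|\nabla g_\ve|^2 \le \frac{\big(p_*(|f||\nabla f|)\big)^2}{g^2+\ve^2} \le p_*(|\nabla f|^2).
\end{align*}
Hence $\int|\nabla g_\ve|^2\le\int|\nabla f|^2$.
\end{proof}

Letting $\ve\to0$ in $Q_0(g_\ve)\ge\lambda\|g_\ve\|^2$, we get $Q_1(f)\ge\lambda\|f\|^2$, which is \eqref{monot}.

\section{Amenability implies stability of $\lambda_0$}
\label{secsta}

For a finite non-empty set $F\subseteq X$ and $\theta\in C^\infty_c(\tilde O)$, let
\begin{align*}
	T_F\theta = |F|^{-1/2}\sum_{y\in F}(p_y)_*\theta \in C^\infty_c(O_1),
\end{align*}
where each summand is extended by zero to the other components of $O_1$.

\begin{lem}\label{inner}
For all $\theta,\eta\in C^\infty_c(\tilde O)$, we have
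\begin{align*}
	\la T_F\theta,T_F\eta\ra = \sum_{\gamma\in\Gamma}\frac{|F\gamma\cap F|}{|F|}\,\la\theta\circ\gamma,\eta\ra.
\end{align*}
\end{lem}

\begin{proof}
Let $y,z\in X$, and let $x\in\tilde O$ lie over a regular point of $O_0$.
By \eqref{equi} and \eqref{bij}, the fiber of $p_y$ over $p_z(x)$ consists of the distinct points $\gamma x$ with $y\gamma=z$.
Therefore, by \eqref{adj},
\begin{align*}
	\la(p_y)_*\theta,(p_z)_*\eta\ra
	= \la((p_y)_*\theta)\circ p_z,\eta\ra
	= \sum_{\gamma:\,y\gamma=z}\la\theta\circ\gamma,\eta\ra.
\end{align*}
Now sum over $y,z\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amen}.\ref{tame}]
Choose $F_n$ as in Theorem \ref{folner}.
For fixed $\theta$ and $\eta$, only finitely many of the numbers $\la\theta\circ\gamma,\eta\ra$ are non-zero.
Hence
\begin{align}\label{limit}
	\la T_{F_n}\theta,T_{F_n}\eta\ra
	\to \sum_{\gamma\in\Gamma}\la\theta\circ\gamma,\eta\ra
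	= \la(\tilde p_*\theta)\circ\tilde p,\eta\ra
	= \la\tilde p_*\theta,\tilde p_*\eta\ra.
\end{align}
Let $\psi\in C^\infty_c(O_0)$ be non-zero.
Write $\psi=\tilde p_*\theta$ by Lemma \ref{sum}, and set $f_n=T_{F_n}\theta$.
With $\eta=\theta$, \eqref{limit} gives $\|f_n\|\to\|\psi\|$.
With $\eta=\tilde S\theta$, where $\tilde S$ is the lift of $S_0$ to $\tilde O$, we have $T_{F_n}\eta=S_1f_n$ and $\tilde p_*\eta=S_0\psi$, and \eqref{limit} gives $Q_1(f_n)\to Q_0(\psi)$.
Thus $\lambda_0(S_1,O_1)\le Q_0(\psi)/\|\psi\|^2$.
Taking the infimum over $\psi$, we obtain the reverse of \eqref{monot}.
\end{proof}

\section{Stability implies amenability: the invariant mean}
\label{seccri}

The following criterion does not involve any operator.

\begin{prop}\label{crit}
Suppose that there are non-negative $u_n\in C^\infty_c(O_1)$ such that
\begin{align*}
	p_*u_n\to1 \quad\text{and}\quad p_*|\nabla u_n|\to0 \quad\text{in $L^1_{\loc}(O_0)$.}
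\end{align*}
Then $p$ is amenable.
\end{prop}

\begin{proof}
Convergence in $L^1_{\loc}$ lifts from $O_0$ to $\tilde O$, by \eqref{adj} and Lemma \ref{sum}.
In view of \eqref{bij}, the assumptions therefore say that
\begin{align}\label{lifted}
	\sum_{y\in X}u_n\circ p_y\to1
	\quad\text{and}\quad
	\sum_{y\in X}|\nabla(u_n\circ p_y)|\to0
	\quad\text{in $L^1_{\loc}(\tilde O)$.}
\end{align}
For a non-empty, relatively compact, open $B\subseteq\tilde O$, define $\xi_n^B\in\ell^1(X)$ by taking averages,
\begin{align*}
	\xi_n^B(y) = (u_n\circ p_y)_B \ge 0.
\end{align*}
Then $\|\xi_n^B\|_1\to1$ by \eqref{lifted}, and $\xi_n^{\gamma B}(y)=\xi_n^B(y\gamma)$ by \eqref{equi}.

Call two such sets $A$ and $B$ equivalent if $\|\xi_n^A-\xi_n^B\|_1\to0$.
If $B$ is a Poincar\'e set and $A\subseteq B$, then $|w_A-w_B|\le|A|^{-1}\int_B|w-w_B|$ for all smooth $w$, so that \eqref{poin} and \eqref{lifted} yield
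\begin{align*}
	\|\xi_n^A-\xi_n^B\|_1 \le \frac{C_B}{|A|}\int_B\sum_{y\in X}|\nabla(u_n\circ p_y)| \to 0.
\end{align*}
Hence two Poincar\'e sets which meet are both equivalent to their intersection.
Since the Poincar\'e sets form an open cover of the connected space $\tilde O$, they are all equivalent.
Fix one of them, $B$, and write $\xi_n=\xi_n^B$.
The equivalence of $B$ and $\gamma B$ means that
\begin{align}\label{reiter}
	\sum_{y\in X}|\xi_n(y\gamma)-\xi_n(y)|\to0 \quad\text{for each $\gamma\in\Gamma$.}
\end{align}
This is Reiter's condition, and we conclude as usual.
By the Banach--Alaoglu theorem, the functionals $a\mapsto\sum_ya(y)\xi_n(y)$ on $\ell^\infty(X)$ have a weak$^*$ cluster point $\mu$.
It is positive, satisfies $\mu(1)=1$, and is invariant by \eqref{reiter}.
\end{proof}

\section{Stability implies amenability: the ground state}
\label{secgro}

\begin{proof}[Proof of Theorem \ref{amen}.\ref{name}]
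Since $\lambda_0(S_1,O_1)=\lambda$, there are $f_n\in C^\infty_c(O_1)$ with
\begin{align*}
	\|f_n\|=1 \quad\text{and}\quad \ve_n=Q_1(f_n)-\lambda\to0.
\end{align*}
Let $g_n$ be their pushdowns.
Since $\lambda<\lambda_{\ess}(S_0,O_0)$, the number $\lambda$ is an isolated eigenvalue of $\bar S_0$ whose eigenspace $E$ has finite dimension.
Let $P$ be the orthogonal projection onto $E$.
By the spectral theorem, there is a $\delta>0$ with
\begin{align*}
	\delta\|h-Ph\|^2 \le Q_0(h)-\lambda\|h\|^2 \quad\text{for all $h\in C^\infty_c(O_0)$.}
\end{align*}
Applying this to the approximations of $g_n$ in Lemma \ref{push}, we get $\delta\|g_n-Pg_n\|^2\le\ve_n$.
After passing to a subsequence, $g_n$ therefore converges in $L^2(O_0)$ to some $\vf\in E$ with $\vf\ge0$ and $\|\vf\|=1$.

For any chart $\pi\colon\hat U\to U$ of $O_0$, the function $\vf\circ\pi$ solves the lifted eigenvalue equation in the sense of distributions.
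This follows from \eqref{adj} and Lemma \ref{sum}, applied to the covering $\pi$.
By Section \ref{susloc}, $\vf$ is smooth and its zero set is open.
As $O_0$ is connected, $\vf$ is positive.

Set $\vf_1=\vf\circ p$ and $h_n=f_n/\vf_1\in C^\infty_c(O_1)$.
Integrating the identity
\begin{align*}
	|\nabla f_n|^2 = \vf_1^2|\nabla h_n|^2 + \nabla\vf_1\cdot\nabla(h_n^2\vf_1)
\end{align*}
and using Green's formula and $\Delta\vf_1=(\lambda-V_1)\vf_1$, we find $\|\vf_1\nabla h_n\|^2=\ve_n$.
Thus $u_n=h_n^2$ satisfies
\begin{align*}
	\vf^2\,p_*u_n = g_n^2 \to \vf^2 \quad\text{in $L^1(O_0)$}
\end{align*}
and
\begin{align*}
	\int_{O_0}\vf^2\,p_*|\nabla u_n|
	= 2\int_{O_1}|f_n|\,|\vf_1\nabla h_n|
	\le 2\sqrt{\ve_n} \to 0.
\end{align*}
Since $\vf$ has a positive lower bound on each compact set, Proposition \ref{crit} applies, and $p$ is amenable.
\end{proof}

\begin{rem}\label{persson}
In \cite{BP2}, $\lambda_{\ess}(S_0,O_0)$ is also expressed by Persson's formula, as the supremum of $\lambda_0(S_0,O_0\setminus K)$ over compact sets $K$.
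We have not used this formula.
For readers who take it as the definition, we recall the standard argument showing that $\lambda$ is not in the essential spectrum if $\lambda_0(S_0,O_0\setminus K)\ge\lambda+\delta$ for some compact $K$ and $\delta>0$.

Otherwise, the non-negative form $Q(h)=Q_0(h)-\lambda\|h\|^2$ tends to zero along a sequence $h_n\in C^\infty_c(O_0)$ which has norm one and converges weakly to zero.
For $t\in C^\infty_c(O_0)$, a direct computation gives
\begin{align*}
	Q(h_n\sin t)+Q(h_n\cos t) = Q(h_n)+\int_{O_0}|\nabla t|^2h_n^2.
\end{align*}
Choosing $\sin t=1$ on a given compact set, we see that $(h_n)$ is bounded in $H^1_{\loc}$.
By Rellich's lemma in charts, $h_n\to0$ in $L^2_{\loc}$.
Now choose $\cos t=0$ near $K$.
Then the right hand side tends to $0$, while the left hand side is at least $\delta\|h_n\cos t\|^2$, which tends to $\delta$.
This is a contradiction.
\end{rem}

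\end{document}
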